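\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\G}{\mathbf{G}}
\newcommand{\Gbar}{\overline{\mathbf{G}}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dhat}{\widehat{\mathcal{D}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\BBname}{Bia{\l}ynicki-Birula}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title{Existence of Bia{\l}ynicki-Birula decompositions by averaging}
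\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jelisiejew and Sienkiewicz that the
\BBname{} decomposition for a linearly reductive monoid with zero exists and is
affine of finite type over the fixed locus. Averaging one identity over the group
shows that a formal equivariant map to a scheme is given by rational functions.
This yields finite type and algebraization at once, with no slice theorem and no
Tannaka duality. We also prove the theorem for quasi-separated algebraic spaces,
using flat descent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The decomposition of \BBname{}~\cite{BB} sorts the points of a smooth complete
$\Gm$-variety by the limits of their orbits. Drinfeld~\cite{Drinfeld} extended it
to singular schemes and algebraic spaces $X$ as the space of equivariant maps
$\Aone\to X$. Jelisiejew and Sienkiewicz~\cite{JS} then replaced $\Gm\subset\Aone$
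by a linearly reductive group inside a monoid. The purpose of this paper is to
prove their existence theorem by elementary means.

Let $k$ be any field. Let $\Gbar$ be a \emph{linearly reductive monoid with zero}:
a reduced affine monoid scheme of finite type over $k$ whose unit group $\G$ is
dense, connected and linearly reductive, with a point $0\in\Gbar(k)$ such that
$0\cdot\Gbar=\Gbar\cdot 0=0$. The \emph{\BBname{} decomposition} of a $\G$-scheme
$X$ is the functor on $k$-schemes
\[
  \D_X(S)=\left\{\varphi\colon\Gbar\times S\to X\ \middle|\
  \varphi\text{ is $\G$-equivariant}\right\}.
\]
Here $\G$ acts on $\Gbar\times S$ by left multiplication on the first factor.
Restriction to $0\times S$ gives the limit map $\pi_X\colon\D_X\to X^{\G}$. The
monoid acts on $\D_X$ by $(m\cdot\varphi)(m',s)=\varphi(m'm,s)$, and $\pi_X$ is
invariant because $0\cdot m=0$.

\begin{theorem}[{\cite[Theorem~1.1]{JS}}]\label{thm:main}
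Let $X$ be a $\G$-scheme locally of finite type over $k$. Then $\D_X$ is
represented by a $\Gbar$-scheme $X^+$ locally of finite type over $k$, and
$\pi_X\colon X^+\to X^{\G}$ is equivariant, affine and of finite type.
\end{theorem}

The scheme $X$ need not be separated, quasi-compact or reduced. The same statement
holds for algebraic spaces.

\begin{theorem}[{\cite[Theorem~6.17]{JS}}]\label{thm:spaces}
Let $X$ be a quasi-separated algebraic space, locally of finite type over $k$, with
a $\G$-action. Then $\D_X$ is represented by an algebraic space $X^+$ locally of
finite type over $k$ with a $\Gbar$-action, and $\pi_X\colon X^+\to X^{\G}$ is
equivariant, affine and of finite type.
\end{theorem}

As in~\cite{Drinfeld,JS}, we compare $\D_X$ with a formal version. Let
$\mm\subset k[\Gbar]$ be the ideal of $0$ and let $\Gbar_n=V(\mm^{n+1})$. A
\emph{formal family} over $S$ is a compatible sequence of equivariant morphisms
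$\varphi_n\colon\Gbar_n\times S\to X$, $n\geq0$. Let $\Dhat_X(S)$ be the set of
these. In both theorems we also prove that restriction $\D_X\to\Dhat_X$ is an
isomorphism.

It is easy to see that $\Dhat_X$ is affine over $X^{\G}$. The difficulty is to
algebraize a formal family, since a fixed point may have no $\G$-stable affine
neighbourhood. We use an arbitrary affine neighbourhood $U$ instead. Here is the
idea for $\Gbar=\Aone$. Let $\varphi(t)$ be a formal arc in $U$ with
$\varphi(gt)=g\varphi(t)$ and let $f$ be a function on $U$. Then
$f(gu)=p(g,u)/q(g,u)$, where $p$ and $q$ are regular on $\Gm\times U$ and $q=1$
whenever $u$ is fixed. Substituting $u=\varphi(g^{-1}t)$ gives
\[
  q\bigl(g,\varphi(g^{-1}t)\bigr)\cdot f(\varphi(t))=p\bigl(g,\varphi(g^{-1}t)\bigr).
\]
Take the coefficient of $g^0$. Only finitely many powers of $g$ occur in $p$ and
$q$, and every $t$ substituted into them comes with a factor $g^{-1}$. So the result
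reads $Q(t)f(\varphi(t))=P(t)$, where $P$ and $Q$ are \emph{polynomials} and
$Q(0)=1$. For general $\G$ the invariant integral replaces the coefficient of $g^0$.

This one computation has two consequences. All Taylor coefficients of $f(\varphi(t))$
are polynomials in the finitely many coefficients of $P$ and $Q$, which gives finite
type. Moreover $\varphi$ is defined on a Zariski neighbourhood of $0$, whose
translates cover $\Gbar$, which gives algebraization.

We now compare with earlier proofs. For $\Gm$-actions admitting a stable affine
cover the result goes back to Hesselink~\cite{Hesselink}, and for all $\Gm$-actions
on spaces of finite type it is due to Drinfeld. The proof in~\cite{JS} represents
$\Dhat_X$ through an algebraization theory for formal $\Gbar$-schemes. It then
identifies $\D_X$ with $\Dhat_X$ using the equivariant affine \'etale neighbourhoods
of Alper, Hall and Rydh~\cite{AHR}, whose existence rests on coherent completeness,
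Tannaka duality and equivariant Artin algebraization. Richarz~\cite{Richarz} and
Mayeux~\cite{Mayeux} also use such neighbourhoods, for $\Gm$ and for diagonalizable
groups over a base. Another route is the algebraicity of mapping
stacks~\cite{AHR,HLP}. The sequel~\cite{JS2} avoids \'etale neighbourhoods by
applying the Tannakian formalism of~\cite{HR} directly. It covers Kempf monoids and
Noetherian schemes, a generality that we do not pursue.

Our proof of Theorem~\ref{thm:main} uses none of these results, nor Sumihiro's
theorem. Its tools are the invariant integral, Krull's intersection theorem and fppf
descent of morphisms. The step that we believe to be new is the rationality
statement, Proposition~\ref{prop:rational}. Several other ideas are borrowed. The
formal functor comes from~\cite{Drinfeld,JS}, Lemma~\ref{lem:fixed} follows
\cite[Proposition~1.2.2]{Drinfeld}, and the generic translation in
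Lemma~\ref{lem:extension} is Weil's device~\cite{Weil}. For algebraic spaces we use
a Kempf line and the stabilization of isotypic components, both of which appear
in~\cite{JS}. Proposition~\ref{prop:line} is Drinfeld's result, which we reprove.
We claim no novelty for the idea of obtaining it by descent from the formal disc;
see~\cite[Section~4]{Drinfeld} and the gluing theorems of~\cite{MB,HRMV}.

Section~\ref{sec:prelim} contains three preliminary lemmas. In
Section~\ref{sec:formal} we represent $\Dhat_X$ and prove rationality. In
Section~\ref{sec:repr} we deduce Theorem~\ref{thm:main}. Section~\ref{sec:spaces}
is needed only for Theorem~\ref{thm:spaces}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is as in Theorem~\ref{thm:main} or Theorem~\ref{thm:spaces}. A
\emph{chart} $U=\Spec A$ is an affine open subscheme of $X$ in the first case and
an affine scheme \'etale over $X$ in the second. Formulas written with points refer
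to points with values in arbitrary $k$-schemes.

The connected group $\G$ is geometrically irreducible. Hence $k[\Gbar]$ is a domain
contained in $k[\G]$, and $\bigcap_n\mm^n=0$ by Krull's theorem. For a $k$-algebra
$R$ we put
\[
  R[\Gbar]=R\otimes k[\Gbar],\qquad R[\Gbar_n]=R\otimes k[\Gbar_n],\qquad
  R[[\Gbar]]=\varprojlim_n R[\Gbar_n].
\]
Since $R$ is free over $k$, we have $R[\Gbar]\subset R[[\Gbar]]$. Lift bases of the
spaces $\mm^n/\mm^{n+1}$ to elements $e_0=1,e_1,e_2,\ldots$ of $k[\Gbar]$. Every
element of $R[[\Gbar]]$ is uniquely a series $\sum r_je_j$, and we call the
$r_j\in R$ its \emph{coefficients}. A series with constant term $r_0=1$ is a unit.

\begin{lemma}\label{lem:agree}
Let $Y$ be a locally Noetherian $k$-scheme. If two morphisms $Y\to X$ agree on all
infinitesimal neighbourhoods of a closed subscheme $Y_0$, then they agree on an open
neighbourhood of $Y_0$.
\end{lemma}

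\begin{proof}
The equalizer $E\to Y$ is a monomorphism locally of finite type and an isomorphism
over each infinitesimal neighbourhood of $Y_0$. At points over $Y_0$ it induces
isomorphisms of completed local rings, so it is \'etale near them. An \'etale
monomorphism is an open immersion \cite[17.6.3, 17.9.1]{EGA}.
\end{proof}

The next fact is standard. We include the argument because $X$ may be
non-separated.

\begin{lemma}\label{lem:fixed}
The inclusion of the functor of fixed points $X^{\G}\to X$ is a closed immersion.
\end{lemma}

\begin{proof}
Let $U=\Spec A$ be a chart and let $H_n$ be the $n$-th infinitesimal neighbourhood
of $1\in\G$. The action $H_n\times U\to X$ lifts uniquely to a map
$H_n\times U\to U$ extending the identity of $U$. Expand the functions
$f(gu)-f(u)\in k[H_n]\otimes A$, for all $n$ and all $f\in A$, in bases of $k[H_n]$.
Let $U'\subset U$ be cut out by the resulting elements of $A$. Then
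$U\times_XX^{\G}\subset U'$. Conversely, by Lemma~\ref{lem:agree} we have $gu=u$ in
$X$ on an open neighbourhood $E$ of $1\times U'$ in $\G\times U'$. Multiplication
$E\times_{U'}E\to\G\times U'$ is flat, and it is surjective because $\G$ is
geometrically irreducible. Thus $gu=u$ on $\G\times U'$, and $U'=U\times_XX^{\G}$.
\end{proof}

By linear reductivity there is a linear form $a\mapsto\int a(g)\,dg$ on $k[\G]$
which is invariant under left translations and sends $1$ to $1$. We extend it
$B$-linearly to $k[\G]\otimes B\to B$ for every $k$-algebra $B$. For $a\in k[\G]$
and a function $b$ on an affine $\G$-scheme, define the convolution
\[
  (a*b)(m)=\int a(g)\,b(g^{-1}m)\,dg.
\]
It commutes with pullback along equivariant maps. So $a*(-)$ acts compatibly on the
rings $R[\Gbar_n]$, and hence on $R[[\Gbar]]$.

\begin{lemma}[convolution turns series into polynomials]\label{lem:conv}
For every $a\in k[\G]$ and every $k$-algebra $R$ we have
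$a*R[[\Gbar]]\subset R[\Gbar]$.
\end{lemma}

\begin{proof}
Write $a(mh)=\sum_i a_i'(m)a_i''(h)$, a finite sum. For $b\in k[\Gbar]$ and
$m\in\G$, the substitution $g=mh$ gives
\[
  (a*b)(m)=\int a(mh)\,b(h^{-1})\,dh=\sum_i a_i'(m)\int a_i''(h)\,b(h^{-1})\,dh.
\]
Thus $N=a*k[\Gbar]$ lies in the span of the $a_i'$ and is finite dimensional. Choose
$n$ with $N\cap\mm^{n+1}=0$. The ideal $\mm^{n+1}$ is $\G$-stable, so
$a*\mm^{n+1}\subset N\cap\mm^{n+1}=0$. Therefore $a*(-)$ factors as
$R[[\Gbar]]\to R[\Gbar_n]\to R\otimes N\subset R[\Gbar]$.
\end{proof}

\section{Formal \BBname{} functors and rationality}\label{sec:formal}

Sending $(\varphi_n)$ to $\varphi_0$ defines a map of fppf sheaves
$\Dhat_X\to X^{\G}$. Fix a chart $U=\Spec A$ and generators $x_1,\ldots,x_r$ of the
$k$-algebra $A$. Let $I\subset A$ be the ideal of $U_0=U\times_XX^{\G}$ and put
\[
  U_n=\Spec A/I^{n+1},\qquad \Dhat_{X,U}=\Dhat_X\times_{X^{\G}}U_0.
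\]
The group need not act on $U$, but it acts on $U_n$. Indeed, it acts on the $n$-th
infinitesimal neighbourhood $X_n$ of $X^{\G}$, and $U_n\to X_n$ is open or \'etale.
So the map $\G\times U_n\to X_n$ has a unique lift to $U_n$ extending the trivial
action on $U_0$, and uniqueness of lifts gives the axioms of an action. For the same
reason, an $S$-point of $\Dhat_{X,U}$ is the same as a compatible sequence of
equivariant maps $\varphi_n\colon\Gbar_n\times S\to U_n$. For $S=\Spec R$ such a
sequence is recorded by its pullback homomorphism
\[
  F\colon A\to R[[\Gbar]].
\]

\begin{lemma}\label{lem:affine}
The functor $\Dhat_{X,U}$ is represented by an affine scheme $\Spec R_U$. The
$k$-algebra $R_U$ is generated by the coefficients of the series
$F(x_1),\ldots,F(x_r)$ of the universal family.
\end{lemma}

\begin{proof}
An $r$-tuple of series defines a point of $\Dhat_{X,U}$ exactly when it satisfies
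the relations among the $x_i$, the resulting $F$ sends $I$ to series with constant
term zero, and each induced map $A/I^{n+1}\to R[\Gbar_n]$ commutes with the
coactions. Each condition is a set of polynomial equations over $k$ in the
coefficients of the $r$ series. Let $R_U$ be the polynomial ring on these
coefficients modulo these equations.
\end{proof}

The following proposition is the heart of the proof.

\begin{proposition}[formal families are rational]\label{prop:rational}
Let $X$ be a scheme, let $U\subset X$ be an affine open subscheme and let $R$ be any
$k$-algebra. For every $R$-point of $\Dhat_{X,U}$ there are
$Q,P_1,\ldots,P_r\in R[\Gbar]$ such that $Q$ has constant term $1$ and
\[
  Q\cdot F(x_i)=P_i\qquad\text{for } i=1,\ldots,r.
\]
\end{proposition}

\begin{proof}
In the affine scheme $\G\times U$, the closed set $\{(g,u)\mid gu\notin U\}$ is
disjoint from $\G\times U_0$. Hence some $q\in k[\G]\otimes A$ vanishes on the
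former and is congruent to $1$ modulo $k[\G]\otimes I$. The action maps the open set
$\{q\neq0\}$ to $U$. After replacing $q$ by a power, we find
$p_i\in k[\G]\otimes A$ such that on this open set
\[
  q(g,u)\,x_i(gu)=p_i(g,u).
\]
Substitute $u=\varphi_n(g^{-1}z)$, where $z\in\Gbar_n\times\Spec R$. This is allowed
because $q$ is invertible on $\G\times U_n$. By equivariance $gu=\varphi_n(z)$, so
\[
  q\bigl(g,\varphi_n(g^{-1}z)\bigr)\cdot x_i(\varphi_n(z))
  =p_i\bigl(g,\varphi_n(g^{-1}z)\bigr)
  \qquad\text{in } k[\G]\otimes R[\Gbar_n].
\]
The factor $x_i(\varphi_n(z))$ does not involve $g$. Write $q=\sum_ja_j\otimes f_j$
and $p_i=\sum_ja_{ij}\otimes f_{ij}$. Integrating over $g$ and passing to the limit
in $n$, we get $Q\cdot F(x_i)=P_i$ with
\[
  Q=\sum_j a_j*F(f_j),\qquad P_i=\sum_j a_{ij}*F(f_{ij}).
\]
These lie in $R[\Gbar]$ by Lemma~\ref{lem:conv}. Since $q=1$ on $\G\times U_0$, the
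constant term of $Q$ is $\int 1\,dg=1$.
\end{proof}

\begin{corollary}\label{cor:finite}
If $X$ is a scheme, then $\Dhat_X$ is a scheme which is affine and of finite type
over $X^{\G}$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:rational} to the universal family over $R_U$. Choose a
finitely generated subalgebra $R'\subset R_U$ with $Q,P_1,\ldots,P_r\in R'[\Gbar]$.
Then $Q$ is a unit of $R'[[\Gbar]]$, so all coefficients of $F(x_i)=P_i/Q$ lie in
$R'$. Thus $R_U=R'$ by Lemma~\ref{lem:affine}. As $U$ varies, the $U_0$ form an open
cover of $X^{\G}$, and the claim follows.
\end{proof}

\begin{example}
Denominators do occur. Let $X$ be $\mathbb{P}^1$ with $0$ and $\infty$ identified
and with the usual $\Gm$-action. The node has no stable affine neighbourhood. The
coordinate ring of $U=X\setminus\{1\}$ is generated by $t/(1-t)^2$ and $t/(1-t)^3$.
For the formal family of the natural map $\Aone\to X$, the $F(x_i)$ are the Taylor
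series of these two functions, and one can take $Q=(1-t)^3$.
\end{example}

\section{Algebraization and representability}\label{sec:repr}

It remains to pass from a neighbourhood of $0$ to the whole monoid. In the next
lemma $X$ may be a scheme or an algebraic space.

\begin{lemma}[extension by translation]\label{lem:extension}
Let $S$ be of finite type over $k$ and let $(\varphi_n)\in\Dhat_X(S)$. Put
$Z=\Gbar\times S$ and $Z_n=\Gbar_n\times S$.
\begin{enumerate}
  \item At most one equivariant morphism $Z\to X$ restricts to $\varphi_n$ for all
  $n$.
  \item Such a morphism exists if there are an open neighbourhood $V\subset Z$ of
  $Z_0$ and a morphism $\psi\colon V\to X$ which restricts to $\varphi_n$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every open $V\supset Z_0$ the action map $\G\times V\to Z$ is an fppf cover. It
is clearly flat. To see that it is surjective, let $z\in Z(K)$ with $K$
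algebraically closed. The open set $\{m\in\Gbar_K\mid mz\in V\}$ contains $0$, so it
contains a point $g$ of the dense subset $\G_K$, and $z=g^{-1}(gz)$.

(1) Two such morphisms agree on some open $V\supset Z_0$ by Lemma~\ref{lem:agree}.
By equivariance they agree on the cover $\G\times V$, so they are equal.

(2) The maps $\psi(gv)$ and $g\psi(v)$ are defined on a neighbourhood of
$\G\times Z_0$ in $\G\times V$ and agree on every $\G\times Z_n$. By
Lemma~\ref{lem:agree} there is an open $E\subset\G\times V$ containing
$\G\times Z_0$ such that
\[
  gv\in V\quad\text{and}\quad\psi(gv)=g\psi(v)\qquad\text{for }(g,v)\in E.
\]
The image $V'$ of the projection $E\to V$ is an open neighbourhood of $Z_0$. We show
that $(g,v)\mapsto g\psi(v)$ descends along the cover $\G\times V'\to Z$.

Let $(g_1,v_1)$ and $(g_2,v_2)$ be $T$-points of $\G\times V'$ with
$g_1v_1=g_2v_2$. For $i=1,2$, the condition $(hg_i,v_i)\in E$ on $h\in\G$ defines an
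open subset of $\G\times T$ which meets every fibre over $T$. These fibres are
irreducible, so the intersection of the two open sets is an fppf cover of $T$. On
this cover
\[
  hg_1\psi(v_1)=\psi(hg_1v_1)=\psi(hg_2v_2)=hg_2\psi(v_2).
\]
Cancelling $h$ gives $g_1\psi(v_1)=g_2\psi(v_2)$. Descent now yields
$\varphi\colon Z\to X$ with $\varphi(gv)=g\psi(v)$ on $\G\times V'$. This formula
shows that $\varphi$ is equivariant and equal to $\psi$ on $V'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The $\Gbar$-action was defined in the introduction. By Corollary~\ref{cor:finite}
it suffices to show that $\D_X(S)\to\Dhat_X(S)$ is bijective for every $S$.

Both functors are Zariski sheaves, and both commute with filtered colimits of
$k$-algebras. Indeed, every scheme locally of finite type over $k$ commutes with
such colimits \cite[8.14.2]{EGA}. This applies to $\Dhat_X$ and to $X$, and
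$\D_X(R)$ is the equalizer of two maps
$X(R[\Gbar])\rightrightarrows X(k[\G]\otimes R[\Gbar])$. So we may assume that
$S=\Spec R$ is of finite type.

Injectivity is Lemma~\ref{lem:extension}(1). By that uniqueness, surjectivity can be
checked locally on $S$, so consider a formal family with $\varphi_0(S)$ contained in
a chart $U=\Spec A$. By Proposition~\ref{prop:rational}, the homomorphism $F$ maps
$A$ into the subring $R[\Gbar][1/Q]$ of $R[[\Gbar]]$. It therefore defines a morphism
$\psi\colon\{Q\neq0\}\to U$ which restricts to $\varphi_n$ for all $n$. Now
Lemma~\ref{lem:extension}(2) gives the required element of $\D_X(S)$.
\end{proof}

\section{Algebraic spaces}\label{sec:spaces}

Now let $X$ be as in Theorem~\ref{thm:spaces}. On an \'etale chart the action is no
longer given by rational functions, so we need a substitute for
Proposition~\ref{prop:rational}. Everything else stays the same. We use four general
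facts.
\begin{enumerate}
  \item[(a)] Algebraic spaces are fpqc sheaves \cite[Tag~0APL]{Stacks}.
  \item[(b)] A quasi-separated algebraic space has a dense open subspace which is a
  scheme \cite[Tag~06NH]{Stacks}.
  \item[(c)] An unramified morphism of schemes is, Zariski locally on the source, a
  closed immersion followed by an \'etale morphism \cite[18.4.7]{EGA}.
  \item[(d)] (Hilbert--Mumford criterion.) Let a reductive group act on an affine
  variety over an algebraically closed field. If a fixed point lies in the closure
  of the orbit of $x$, then it equals $\lim_{t\to0}\lambda(t)x$ for some
  one-parameter subgroup $\lambda$ \cite[Corollary~4.3]{Kempf}.
\end{enumerate}

\begin{lemma}\label{lem:finitespaces}
The functor $\Dhat_X$ is an algebraic space which is affine and of finite type over
$X^{\G}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:affine} and descent of affine morphisms, it suffices to show that
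$R=R_U$ is finitely generated for each chart $U=\Spec A$. Choose a finite
dimensional subrepresentation $W\subset A/I^2$ which generates this algebra. By
linear reductivity the inclusion lifts to compatible equivariant maps
$W\to A/I^{n+1}$. Their images generate the algebras $A/I^{n+1}$, since they do so
modulo the square of the nilpotent ideal $I/I^{n+1}$.

Let $N\subset k[\Gbar]$ be the sum of the isotypic components of the irreducible
constituents of $W$. It is finite dimensional because
$\Hom_{\G}(W,k[\G])\simeq W^\vee$, so it injects into $k[\Gbar_n]$ for large $n$.
The universal maps $W\to A/I^{n+1}\to R[\Gbar_n]$ are equivariant, so they land in
the image of $R\otimes N$ and come from a single linear map $W\to R\otimes N$. This
map has values in $R'\otimes N$ for a finitely generated subalgebra $R'\subset R$.
Then $F(A)\subset R'[[\Gbar]]$, and $R=R'$ by Lemma~\ref{lem:affine}.
\end{proof}

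We algebraize first for $\Gbar=\Aone$, by descent from the formal disc. The next
lemma lets us test the descent condition over Artinian rings, and the one after it
verifies the condition there.

\begin{lemma}\label{lem:artin}
Let $B$ be a Noetherian $k$-algebra and $Y$ a flat affine $B$-scheme. If two
morphisms $Y\to X$ agree on $Y\otimes_B\Lambda$ for every Artinian local $B$-algebra
$\Lambda$, then they are equal.
\end{lemma}

\begin{proof}
The equalizer $E\to Y$ is a surjective monomorphism of schemes. It is of finite
presentation because $X$ is quasi-separated and locally of finite type. It suffices
to show that it is \'etale. By Noetherian induction we may assume that $B\neq0$ and
that $E\to Y$ is an isomorphism over every proper closed subscheme of $\Spec B$. It
is an isomorphism over the Artinian ring $B_{\pp}$ for a minimal prime $\pp$, hence
over $B[1/b]$ for some $b\notin\pp$, by finite presentation. As $b$ is not nilpotent,
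it is also an isomorphism over every $B/b^n$.

Let $e\in E$ be a point at which $b$ vanishes. By~(c), a neighbourhood of $e$ is a
closed subscheme of an \'etale $Y$-scheme $Y'$. Let $J$ be its ideal in
$C=\cO_{Y',e}$. It is finitely generated, by finite presentation. Our closed
immersion becomes \'etale, hence open, after inverting $b$ and also modulo each
$b^n$. Therefore
\[
  J[1/b]=J^2[1/b]\qquad\text{and}\qquad J\subset b^nC\quad\text{for all }n.
\]
Choose $n$ so large that $b^nJ\subset J^2$ and $\Ann(b^n)=\Ann(b^{2n})$ in $B$. The
last equality also holds in $C$, by flatness. From $b^nJ\subset J^2\subset b^{n+1}J$
and Nakayama's lemma we get $b^nJ=0$. Hence $J\subset b^nC\cap\Ann(b^n)=0$, and
$E\to Y$ is \'etale at $e$.
\end{proof}

\begin{lemma}\label{lem:constant}
Let $R$ be a Noetherian $k$-algebra. Suppose that $\xi\in X\bigl(R((t))\bigr)$
satisfies $\xi(gt)=\xi(t)$ in $X\bigl(R[g^{\pm1}]((t))\bigr)$. Then for every
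Artinian local $R$-algebra $\Lambda$, the image of $\xi$ in
$X\bigl(R((t))\otimes_R\Lambda\bigr)$ comes from $X(\Lambda)$.
\end{lemma}

\begin{proof}
Let $\qq\subset\pp\subset R$ be the preimages of the zero ideal and of the maximal
ideal of $\Lambda$. We may replace $\Lambda$ by its Artinian subring
$(R/\qq)_{\pp}$. Then $L=R((t))\otimes_R\Lambda$ is a localization of
$(R/\qq)((t))$ and a subring of the Artinian local ring $\Lambda((t))$.

Let $\Gamma\subset X\times\Spec\Lambda$ be the scheme-theoretic image of $\Spec L$.
It is also the scheme-theoretic image of the one-point scheme $\Spec\Lambda((t))$,
which therefore maps to a dense point of $\Gamma$. By~(b) this point has an affine
open neighbourhood $\Gamma^\circ\subset\Gamma$. The ring $\cO(\Gamma^\circ)$ is a
$\Lambda$-subalgebra of $\Lambda((t))$. By hypothesis its elements are unchanged by
$t\mapsto gt$, so they are constant, and $\Gamma^\circ=\Spec\Lambda$. Now $\Gamma$
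is locally of finite type over $\Lambda$ and has a dense open subspace of dimension
zero. Its \'etale charts are thus discrete, so $\Gamma=\Gamma^\circ=\Spec\Lambda$.
\end{proof}

\begin{proposition}[the affine line]\label{prop:line}
Let $\Gbar=\Aone$ and let $S=\Spec R$ be of finite type over $k$. Every formal family
$(\varphi_n)$ over $S$ such that $\varphi_0$ lifts to a chart extends to an
equivariant morphism $\Aone\times S\to X$.
\end{proposition}

\begin{proof}
All $\varphi_n$ lift compatibly to the affine chart, so they come from a point
$\chi\in X(R[[t]])$. The points $\chi(gt)$ and $g\chi(t)$ of
$X\bigl(R[g^{\pm1}][[t]]\bigr)$ agree modulo every power of $t$. They are equal by
Lemma~\ref{lem:agree}, because $t$ lies in the Jacobson radical. Hence
$\xi(t)=t^{-1}\chi(t)\in X\bigl(R((t))\bigr)$ satisfies $\xi(gt)=\xi(t)$.

Put $Z=\Aone\times S=\Spec R[s]$ and $Y=\Gm\times\Spec R[[t]]$, and consider
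\[
  \rho\colon Y\to Z,\quad (g,t)\mapsto s=gt,\qquad\qquad
  f\colon Y\to X,\quad (g,t)\mapsto g\chi(t).
\]
The map $\rho$ is flat, since $R[t]\to R[[t]]$ and the action are flat. Over
$Z_n=V(s^{n+1})$ it is the action $\Gm\times Z_n\to Z_n$, and there
$f=\varphi_n\circ\rho$. Over $\{s\neq0\}$ it is the surjection
$\Spec R((t))[s^{\pm1}]\to\Spec R[s^{\pm1}]$, and there $f=s\cdot\xi(t)$. In
particular $\rho$ is faithfully flat.

Let $\Lambda$ be an Artinian local $R[s]$-algebra. Then $s$ is nilpotent or
invertible in $\Lambda$. In both cases the restriction of $f$ to
$Y\times_Z\Spec\Lambda$ factors through $\Spec\Lambda$: in the first by the formula
$f=\varphi_n\circ\rho$, and in the second by Lemma~\ref{lem:constant}. By
Lemma~\ref{lem:artin}, the two pullbacks of $f$ to $Y\times_ZY$ agree. By~(a) we get
$\varphi\colon Z\to X$ with $f=\varphi\circ\rho$. It restricts to $\varphi_n$ on
$Z_n$, and it is equivariant because $f$ and $\rho$ are equivariant for the action
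on the first factor of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spaces}]
By Lemma~\ref{lem:finitespaces} it suffices to show that $\D_X(S)\to\Dhat_X(S)$ is
bijective. As in the proof of Theorem~\ref{thm:main}, we may assume that $S$ is
affine of finite type. Then the map is injective by Lemma~\ref{lem:extension}(1),
and consequently surjectivity can be checked fppf locally on $S$. Let $(\varphi_n)$
be a formal family. We may assume that $\varphi_0$ lifts to a chart, and we may
replace $k$ by a finite extension.

The group $\G$ is reductive; in positive characteristic it is a torus, by Nagata's
theorem. Apply~(d) to $1\in\Gbar$. After a finite extension of $k$ we obtain a
homomorphism $\lambda\colon\Gm\to\G$ which extends to $\Aone\to\Gbar$ with
$\lambda(0)=0$. Let $\Gm$ act on $X$ through $\lambda$, and put $Z=\Gbar\times S$
and $Z_n=\Gbar_n\times S$. If $t^{n+1}=0$, then $\lambda(t)z\in Z_n$ for every
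$z\in Z$. So the maps
\[
  \Spec k[t]/(t^{n+1})\times Z\to X,\qquad (t,z)\mapsto\varphi_n(\lambda(t)z),
\]
form a formal family for the monoid $\Aone$ over the base $Z$, whose zeroth term
lifts to a chart. By Proposition~\ref{prop:line} it extends to a $\Gm$-equivariant
morphism $\Theta\colon\Aone\times Z\to X$.

For each $j$, the formula $(t,z)\mapsto\varphi_j(\lambda(t)z)$ defines a
$\Gm$-equivariant morphism on all of $\Aone\times Z_j$. It has the same formal family
as the restriction of $\Theta$, so the two coincide by Lemma~\ref{lem:extension}(1)
for the monoid $\Aone$. Thus $\psi=\Theta(1,-)\colon Z\to X$ restricts to $\varphi_j$
on every $Z_j$. Lemma~\ref{lem:extension}(2) completes the proof.
\end{proof}

\end{document}
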